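\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{rema}{Remark}
\newtheorem{lemm}{Lemma}
\newtheorem{theo}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{S}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\B}{{\cal B}}
\newcommand{\s}{{\cal S}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Ric}{\overline{Ric}}

\title{The Einstein metric of the space of geodesics of a pseudo-Riemannian space form: a proof by reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\textbf{Abstract}}

\medskip

{\small We give a one-page proof of Anciaux's theorem that the space of spacelike (resp.\ timelike) oriented geodesics of a non-flat pseudo-Riemannian space form is pseudo-K\"ahler (resp.\ para-K\"ahler), Einstein and not conformally flat. It requires neither the curvature tensor nor Lie theory. Reflections show that the complex or para-complex structure is parallel and that the Ricci tensor is diagonal. The diagonal entries are then found by counting totally geodesic quadric surfaces. We also recover the properties of the scalar flat metric which exists when the space form has dimension three.}

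\medskip

\centerline{\small \em AMS 2000 MSC: 53C50, 53C25, 53C55}

\section*{Introduction}

The spacelike or timelike oriented geodesics of the unit quadric of a pseudo-Euclidean space $\R^{n+2}$ form a Grassmannian $L$ of two-planes. Its invariant structures were classified by Alekseevsky, Guilfoyle and Klingenberg (\cite{AGK}), who showed with Lie algebra methods that $L$ is pseudo-K\"ahler or para-K\"ahler. In \cite{An}, Anciaux realized this structure $(\J,\G)$ in the space of bivectors and proved that $\G$ is Einstein, with scalar curvature $\pm 2n^2$, and is not conformally flat. His proof finds the second fundamental form of $L$ and then the curvature tensor, one family of components at a time.

Other proofs of the Einstein property are available. The case of the sphere goes back to Leichtweiss (\cite{Le}). In arbitrary signature, Anan'in and Grossi (\cite{AG}) establish a closed formula for the curvature tensor of a Grassmannian by means of the Pl\"ucker map, and take its trace. Lim, Wang and Yang (\cite{LWY}) have recently obtained the Riemann and Ricci tensors from a model of the Grassmannian as an adjoint orbit. One may also appeal to the theory of symmetric spaces, where the bracket formula for the curvature tensor expresses the Ricci tensor through the Killing form (see \cite{Be}, Chapter 7). Each of these routes rests on a formula for the whole curvature tensor.

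The purpose of this note is to show that no such formula is needed. The natural basis of a tangent space of $L$ is an array with two rows and $n$ columns. Every row and every column may be reversed by a reflection, so $\J$ is parallel and the Ricci tensor is diagonal. Two entries are tangent to a totally geodesic quadric of curvature $\eps=\pm1$ if they share a row or a column, and to a flat totally geodesic surface otherwise. An entry shares a row or a column with exactly $n$ others, so the Einstein constant is $\eps n$. Since both $\eps$ and $0$ occur as sectional curvatures, the metric is not conformally flat. All signatures are treated at once.

The statements are those of \cite{An}, and the ingredients are classical. The use of a point symmetry to show that an invariant tensor is parallel is due to \'E.~Cartan. In the Riemannian case, the sectional curvatures of Grassmannians are studied in \cite{Wo}, and our surfaces lie among the totally geodesic submanifolds of the complex quadric described in \cite{CN}. Our contribution is to let these surfaces and the reflections replace the curvature calculation.

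Section 1 fixes the notation, Section 2 states the two theorems of \cite{An} on the structure of $L$, and Section 3 proves them. The results of \cite{An} on normal congruences are not discussed here.

\section{Preliminaries}

\subsection{The space of geodesics}

Let $\<.,.\>$ be a scalar product on $\R^{n+2}$ of signature $(p,n+2-p)$, where $p$ counts the negative directions, and let $\X^{n+1}_{p,1}$ be the quadric $\<x,x\>=1$. Up to scaling and to the sign of the metric, these are the local models of all non-flat space forms. We give $\Lambda^2(\R^{n+2})$ the scalar product
$$\<\<x\wedge y,x'\wedge y'\>\>:=\<x,x'\>\<y,y'\>-\<x,y'\>\<y,x'\>.$$
For $\eps=\pm1$, the space of oriented spacelike ($\eps=1$) or timelike ($\eps=-1$) geodesics is
$$L=L^{\pm}(\X^{n+1}_{p,1}):=\big\{x\wedge y \ \big|\ \<x,x\>=1,\ \<y,y\>=\eps,\ \<x,y\>=0\big\},$$
which we assume to be non-empty. The signature of a non-degenerate plane is stable under perturbation, so $L$ is an open subset of the Grassmannian of oriented two-planes. In other words, \emph{a decomposable bivector of square $\eps$ which is close enough to a point of $L$ belongs to $L$.}

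We identify $\bar x=x\wedge y\in L$ with the plane it represents. Differentiating $x\wedge y$ gives
$$T_{\bar x}L=\big\{x\wedge V+y\wedge W\ \big|\ V,W\in\bar x^\perp\big\}.$$
In particular, $\bar x$ and $\Lambda^2(\bar x^\perp)$ are normal to $L$. The metric $\G$ is the restriction of $\<\<.,.\>\>$ to $L$. We denote by $D$, $\bar K$ and $\Ric$ its Levi-Civita connection, sectional curvature and Ricci tensor.

The map ${\rm J}v:=\<x,v\>y-\<y,v\>x$ depends only on $\bar x$. Setting $\J(v\wedge V):={\rm J}v\wedge V$ for $v\in\bar x$ and $V\in \bar x^\perp$, we get
$$\J(x\wedge V+y\wedge W)=y\wedge V-\eps\, x\wedge W,$$
so that $\J^2=-\eps\,{\rm Id}$ and $\G(\J.,\J.)=\eps\,\G$. The associated two-form is $\omega:=\eps\,\G(\J.,.)$. To prove that $(\J,\G)$ is pseudo-K\"ahler ($\eps=1$) or para-K\"ahler ($\eps=-1$), it suffices to show that $D\J=0$, since both $d\omega$ and the Nijenhuis tensor are linear in $D\J$.

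\subsection{Standard facts on curvature}

We use four textbook facts, valid in any signature (see \cite{ON}, Chapters 3 and 4, and \cite{Be}, Chapter 1).

\begin{itemize}
\item[(a)] If $X$ belongs to an orthonormal basis $\B$ of $T_{\bar x}L$, then
$$\Ric(X,X)=\G(X,X)\sum_{Y\in\B,\,Y\neq X}\bar K(X,Y).$$
\item[(b)] Let $\s\subset L$ be a non-degenerate surface whose second fundamental form in $\Lambda^2(\R^{n+2})$ is normal to $L$ at $\bar x$. Then its second fundamental form in $L$ vanishes at $\bar x$. By the Gauss equation, $\bar K(T_{\bar x}\s)$ is therefore the curvature of $\s$ at $\bar x$.
\item[(c)] In a pseudo-Euclidean three-space, the quadric of vectors of square $\eps$ has curvature $\eps$, and its normal line is spanned by the position vector.
\item[(d)] A locally conformally flat Einstein manifold of dimension at least four has constant sectional curvature. Indeed, both the Weyl part and the trace-free Ricci part of its curvature vanish.
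\end{itemize}

\section{Statement of results}

\begin{theo}[\cite{An}, Theorem 1] \label{main}
The manifold $(L,\J,\G)$ has dimension $2n$. It is pseudo-K\"ahler of signature $(2p,2(n-p))$ if $\eps=1$, and para-K\"ahler of signature $(n,n)$ if $\eps=-1$. Moreover
$$\Ric=\eps n\,\G,$$
so $\G$ is Einstein with scalar curvature $2\eps n^2$. For $n\geq2$, it is not conformally flat on any open set.
\end{theo}

\begin{rema}\em
The restriction $n\geq 2$ in the last assertion is implicit in \cite{An}. It is necessary, since every surface is locally conformally flat.
\em\end{rema}

Suppose now that $n=2$ and orient $\R^4$. Complete $(x,y)$ to a positive orthonormal basis $(x,y,e_1,e_2)$, with $e_1$ spacelike if $\bar x^\perp$ is indefinite. The signs $\eps_i:=\<e_i,e_i\>$ and $\eps':=\eps_1\eps_2$ are constant on $L$. The plane $\bar x^\perp$ carries the complex or para-complex structure ${\rm J}'e_1:=e_2$, ${\rm J}'e_2:=-\eps'e_1$, and we set
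$$\J'(v\wedge V):=v\wedge{\rm J}'V,\qquad \G':=-\eps\,\G(.,\J\J'.).$$

\begin{theo}[\cite{An}, Theorem 2] \label{second}
The tensor $\G'$ is a metric of signature $(2,2)$ with Levi-Civita connection $D$. The pair $(\J',\G')$ is pseudo-K\"ahler if $\eps'=1$ and para-K\"ahler if $\eps'=-1$, and its symplectic form is $\omega$. The metric $\G'$ is scalar flat and locally conformally flat.
\end{theo}

\begin{rema}\em
The case $\eps'=-1$ occurs exactly for $L^+(\X^3_{1,1})$ and $L^-(\X^3_{2,1})$. For hyperbolic space, the properties of $\G'$ are due to Georgiou and Guilfoyle (\cite{GG}).
\em\end{rema}

\section{The geometry of the space of geodesics}

\subsection{The Einstein metric $\G$ (proof of Theorem \ref{main})}

Fix $\bar x=x\wedge y\in L$ and an orthonormal basis $(e_1,\dots,e_n)$ of $\bar x^\perp$, with $\eps_i:=\<e_i,e_i\>$. The entries of the array
$$\B=\left(\begin{array}{ccc} x\wedge e_1&\cdots&x\wedge e_n\\ y\wedge e_1&\cdots&y\wedge e_n\end{array}\right)$$
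form an orthonormal basis of $T_{\bar x}L$. Those of the $i$-th column have squares $\eps_i$ and $\eps\eps_i$. When $\eps=1$, exactly $p$ of the $\eps_i$ are negative. This gives the dimension and the two signatures.

\subsubsection{Reflections}

\begin{lemm} \label{refl}
The structure $\J$ is parallel, and $\Ric$ is diagonal in the basis $\B$.
\end{lemm}

\noindent\textit{Proof.} An orthogonal map of $\R^{n+2}$ induces a linear isometry of $\Lambda^2(\R^{n+2})$ which preserves $L$ and $\J$. Let $r_v$ be the isometry induced by the reflection in $v^\perp$. Then $r_{e_i}$ fixes $\bar x$ and changes the sign of the $i$-th column of $\B$, leaving the other entries fixed. Since $L=-L$, the map $-r_y$ is also an isometry of $L$. It fixes $\bar x$ and changes the sign of the first row only.

The isometry $\sigma:=r_{e_1}\circ\dots\circ r_{e_n}$ preserves $\J$, hence $D\J$, and its differential at $\bar x$ is $-{\rm Id}$. Thus $-(D_X\J)Y=(D_{-X}\J)(-Y)$, that is, $D\J=0$ at the arbitrary point $\bar x$.

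Two distinct entries $X,Y$ of $\B$ lie in different rows or in different columns. So one of the isometries $r_{e_i}$, $-r_y$ reverses one of them and fixes the other. Hence $\Ric(X,Y)=-\Ric(X,Y)=0$. \hfill$\square$

\subsubsection{Quadrics and flat surfaces}

\begin{lemm} \label{sect}
Let $X,Y$ be distinct entries of $\B$. Then $\bar K(X,Y)=\eps$ if they share a row or a column, and $\bar K(X,Y)=0$ otherwise.
\end{lemm}

\noindent\textit{Proof.} In the first case, the non-degenerate three-space ${\rm Span}(\bar x,X,Y)$ is one of
$$x\wedge{\rm Span}(y,e_i,e_j),\qquad y\wedge{\rm Span}(x,e_i,e_j),\qquad \Lambda^2\big({\rm Span}(x,y,e_i)\big).$$
All its elements are decomposable. So the quadric of its elements of square $\eps$ is contained in $L$ near $\bar x$, where it is tangent to $X$ and $Y$. By (c), this quadric has curvature $\eps$ and its second fundamental form at $\bar x$ is collinear to $\bar x$, which is normal to $L$. By (b), $\bar K(X,Y)=\eps$.

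In the second case, we may write $X=x\wedge e_i$ and $Y=y\wedge e_j$ with $i\neq j$. Let $a(s)$ be the circle or hyperbola $\<a,a\>=1$ in ${\rm Span}(x,e_j)$, and let $b(t)$ be the circle or hyperbola $\<b,b\>=\eps$ in ${\rm Span}(y,e_i)$. We parametrize them by arc length, starting at $x$ and $y$ with velocities $e_j$ and $e_i$. As these two planes are orthogonal, the surface
$$f(s,t):=a(s)\wedge b(t)$$
lies in $L$ and has the flat metric $\eps\eps_j\,ds^2+\eps_i\,dt^2$. At the origin, $f_s=-Y$ and $f_t=X$. There, $f_{ss}$ and $f_{tt}$ are collinear to $\bar x$ and $f_{st}=e_j\wedge e_i$, so all three are normal to $L$. By (b), $\bar K(X,Y)=0$. \hfill$\square$

\subsubsection{End of the proof}

By Lemma \ref{refl}, $(\J,\G)$ is pseudo-K\"ahler or para-K\"ahler. An entry $X$ of $\B$ shares its row with $n-1$ other entries and its column with one. Lemma \ref{sect} and (a) therefore give $\Ric(X,X)=\eps n\,\G(X,X)$. Both tensors being diagonal in $\B$, we conclude that $\Ric=\eps n\,\G$, and the scalar curvature is $2\eps n^2$.

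If $n\geq2$, Lemma \ref{sect} shows that the sectional curvature takes both values $\eps$ and $0$ at every point. By (d), $\G$ is nowhere conformally flat. This proves Theorem \ref{main}. \hfill$\square$

\subsection{The scalar flat metric $\G'$ (proof of Theorem \ref{second})}

The structures $\J$ and $\J'$ commute, both are $\G$-skew, and $\G(\J'.,\J'.)=\eps'\G$. It follows that $\G'$ is symmetric, that $\G'(\J'.,\J'.)=\eps'\G'$ and that $\eps'\G'(\J'.,.)=\omega$. Up to symmetry, the only non-zero coefficients of $\G'$ in the basis $\B$ are
\begin{equation}\label{coef}
\G'(x\wedge e_1,y\wedge e_2)=-\eps_2,\qquad \G'(x\wedge e_2,y\wedge e_1)=\eps_2,
\end{equation}
so $\G'$ has signature $(2,2)$.

The symmetry $\sigma=r_{e_1}\circ r_{e_2}$ comes from a map of $\R^4$ of determinant $1$, so it preserves $\J'$. As in Lemma \ref{refl}, we get $D\J'=0$, and hence $D\G'=0$. Thus $D$ is the Levi-Civita connection of $\G'$, and $(\J',\G')$ is pseudo-K\"ahler or para-K\"ahler. The Ricci tensor depends only on the connection, so that of $\G'$ is $2\eps\,\G$. Its $\G'$-trace vanishes, because in the basis $\B$ the matrix of $\G$ is diagonal while the inverse matrix of $\G'$ has zero diagonal.

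For conformal flatness we follow the classical description of the Klein quadric by its null cone. Let $\Omega:=x\wedge y\wedge e_1\wedge e_2$ be the volume element of $\R^4$, which does not depend on $\bar x$. Formula (\ref{coef}) says that
$$X\wedge Y=\eps_2\,\G'(X,Y)\,\Omega$$
for all tangent vectors $X,Y$ at any point of $L$. Near $\bar x$, the manifold $L$ is parametrized by $\la F$, where
$$F(A,B):=(x+A)\wedge(y+B),\qquad A,B\in\bar x^\perp,$$
and $\la(A,B)>0$ is the normalizing factor. Denote by a dot the derivative along a curve. Since $F\wedge F=F\wedge\dot F=0$, the velocity $X$ of $\la F$ satisfies
$$X\wedge X=\la^2\,\dot F\wedge\dot F=2\la^2\,\dot A\wedge(y+B)\wedge(x+A)\wedge\dot B=2\la^2\,\dot A\wedge y\wedge x\wedge\dot B.$$
The last equality holds because any three vectors of the plane $\bar x^\perp$ have zero exterior product. Hence $\la^{-2}\G'$ has constant coefficients in the coordinates $(A,B)$, and $\G'$ is locally conformally flat. \hfill$\square$

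\end{document}
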